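\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\QSym{\mathit{QSym}}
\def\Sym{\mathbf{Sym}}
\def\QQ{\mathbb{Q}}
\def\h{\mathfrak{h}}
\def\p{\mathfrak{p}}
\def\cA{\mathcal{A}}
\def\cZ{\mathcal{Z}}
\def\cL{\mathcal{L}}
\def\cB{\mathcal{B}}
\def\id{\mathrm{id}}
\def\sh{\mathbin{\sqcup\!\sqcup}}
\def\zs{\zeta_{\mathrm{sh}}}
\def\<{\langle}
\def\>{\rangle}

\title[A Galois-equivariant binary shuffle basis]
{A Galois-equivariant binary shuffle basis of quasi-symmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a basis of quasi-symmetric functions which multiplies by the
shuffle of binary words, specializes to the multiple zeta values, and
transforms under the motivic Galois group as iterated integrals do. It can be
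chosen compatible with the length filtration and with the whole double shuffle
group. As a consequence, the Galois invariant quasi-symmetric functions form a
polynomial algebra containing generators of the ideal of motivic relations.
We also give a presentation of the operad of the fractions of Guo and Xie.
\end{abstract}

\maketitle

\section{Introduction}

A composition $I=(i_1,\ldots,i_r)$, of degree $|I|=i_1+\cdots+i_r$ and length
$\ell(I)=r$, is called convergent if it is empty or if $i_1>1$. It then defines
a multiple zeta value (MZV)
\begin{equation}
\zeta(I)=\sum_{n_1>\cdots>n_r>0}\frac1{n_1^{i_1}\cdots n_r^{i_r}}\,.
\end{equation}
This number comes from two different algebras. As a series, it is the value
of the monomial quasi-symmetric function $M_I\in\QSym$ on the alphabet
$\{\cdots<\frac13<\frac12<1\}$. As an iterated integral, it is attached to the word
\begin{equation}
W_I=a^{i_1-1}b\cdots a^{i_r-1}b
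\end{equation}
of the algebra $\h=\QQ\oplus\QQ\<a,b\>b$, whose product is the shuffle $\sh$.
Comparing the two products gives the double shuffle relations \cite{IKZ,Rac}.

Novelli and Thibon \cite{NT} asked whether the second product rule already
exists in $\QSym$, before any specialization. They showed that it does, by
constructing bases such that
\begin{equation}\label{shufZ}
Z_IZ_J=\sum_K\<W_K\,|\,W_I\sh W_J\>\,Z_K\,,
\end{equation}
where $\<w|P\>$ is the coefficient of $w$ in $P$. Isomorphisms of Hopf algebras
between $\h$ and $\QSym$ have since been studied by Guo, Xiang and Zhang
\cite{GXZ}, using the coproduct of \cite{GHXZ}.

For \eqref{shufZ} to be a generic form of the integral representation, one
needs more. First, $Z_I$ should specialize to $\zeta(I)$. Next, the motivic
Galois group acts on $\h$ by Goncharov's formula \cite{Go,Br}, and also on
$\QSym$, by results of Racinet \cite{Rac} and of Enriquez and Furusho
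\cite{EF}. The map $W_I\mapsto Z_I$ should commute with these actions. Finally,
it should respect the filtration by length, which is the depth filtration of
MZVs.

We shall see that all these requirements can be met at once
(Theorem~\ref{thm:main}). There is exactly one normalized equivariant basis
for each system of polynomial generators of the MZVs modulo $\zeta(2)$ chosen
among Lyndon words. Its specialization is automatically the right one, and a
suitable system makes it compatible with the length. The same holds for
Racinet's double shuffle group, so that one basis serves for all solutions of
the double shuffle equations. The proof combines the results just quoted with
a multiplicative form of the comodule theorem of Milnor and Moore \cite{MM}.
It also determines the invariants of $\QSym$.

We then compute the first cases. Sending each Lyndon word $W_L$ to $M_L$ gives
the right specialization, but this map ceases to be equivariant in degree~7.
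The bases obtained in \cite{NT} from products of primitive elements fail to
specialize to the motivic MZVs by degree~5. The last section is independent of
the others. It identifies the operad whose study was announced at the end of
\cite{NT}.

The main problem about the two products is whether the double shuffle
relations imply all the motivic ones. The corresponding statement for the
associator relations is now known \cite{OAI,Wi,Hi}. We have not been able to
prove it for double shuffle, and nothing below settles it.

\section{Lyndon words and the Galois action}

\subsection{Generators}

All algebras are over $\QQ$. Let $\cL$ be the set of compositions $L$ such that
$W_L$ is a Lyndon word for $a<b$. These are the Lyndon compositions for the
reversed order on the integers, and all of them but $(1)$ are convergent.

Let $F_d\h$ and $F_d\QSym$ be the spans of the $W_I$ and of the $M_I$ with
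$\ell(I)\le d$. The algebra $\h$ is graded by the length, and the associated
graded algebra of $\QSym$ is the shuffle algebra of compositions. Radford's
theorem \cite{Rad} therefore gives
\begin{equation}\label{gens}
\h=\QQ[W_L:L\in\cL],\qquad \QSym=\QQ[M_L:L\in\cL].
\end{equation}
In both cases, the monomials of total length at most $d$ in these generators
form a basis of $F_d$.

The convergent compositions span subalgebras $\h^0$ and $\QSym^0$. The divergent
compositions of $n$ are in bijection with the compositions of $n-1$. Comparing
dimensions, we see that $\h^0$ and $\QSym^0$ are obtained by omitting $L=(1)$
from \eqref{gens}.

\subsection{The double shuffle group}

Let $k$ be a commutative algebra. A character of $\h$ with values in $k$ is the
same thing as a group-like series $\Phi\in k\<\<a,b\>\>$ such that
$\<a|\Phi\>=0$. We encode a character $\chi$ of $\QSym$ by the series
$\sum_I\chi(M_I)W_I$. Let $\p$ be the projection which kills the words ending
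with $a$, and set
\begin{equation}
C_\Phi=\exp\Bigl(\sum_{n\ge2}\frac{(-1)^{n-1}}n\<W_n|\Phi\>\,b^n\Bigr),
\qquad \Phi_*=\p(C_\Phi\Phi).
\end{equation}
A character $\Phi$ of $\h$ is a solution of the double shuffle equations if
$\<b|\Phi\>=0$ and $\Phi_*$ is a character of $\QSym$. The real MZVs provide one.
The coordinate ring of the scheme of solutions is the graded algebra of
\emph{formal} MZVs. The algebra of \emph{motivic} MZVs is a quotient of it
\cite{Br,Fu}.

From now on, $\cZ$ denotes either of these two algebras. We have surjective
morphisms
\begin{equation}
\zs:\h\to\cZ,\qquad \zeta_*:\QSym\to\cZ,
\end{equation}
given by the coefficients of $\Phi$ and of $\Phi_*$. If $I$ is convergent, or if
$I=(1)$, then $\zs(W_I)=\zeta_*(M_I)$, and we denote this element again by
$\zeta(I)$. In particular, $\zeta(1)=0$. Let $\cA=\cZ/(\zeta(2))$ and
$G=\operatorname{Spec}\cA$. Note that $\cA$ vanishes in degrees $1$ and $2$.

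For a character $g$ of $\h$, let $\kappa_g$ be the automorphism of
$k\<\<a,b\>\>$ defined by $\kappa_g(a)=a$ and $\kappa_g(b)=g^{-1}bg$. The
characters of $\h$ form a group for the Ihara product
\begin{equation}\label{ihara}
g\circledast\Phi=g\,\kappa_g(\Phi).
\end{equation}
We shall use the following known results.

\begin{theorem}\label{thm:known}
{\rm(a)} $G$ is a subgroup for $\circledast$, and $\operatorname{Spec}\cZ$ is
stable under left multiplication by $G$. As a graded algebra, $\cZ$ is
isomorphic to $\cA\otimes\QQ[\zeta(2)]$.

{\rm(b)} For $g\in G(k)$, the operator
\begin{equation}\label{actQ}
P\longmapsto g\cdot P=\p\bigl(C_g\,g\,\kappa_g(P)\bigr)
\end{equation}
sends characters of $\QSym$ to characters of $\QSym$.
\end{theorem}

Part (a) is due to Racinet \cite{Rac} in the formal case; for the motivic case,
where $G$ is the unipotent part of the motivic Galois group, see \cite{DG,Br}.
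Part (b) is one inclusion in the stabilizer theorem of \cite{EF}, whose
infinitesimal form is in \cite{Rac}. The motivic group is a subgroup of the
formal one, so that (b) holds for both.

\subsection{Coactions}

The terms of degree one in $b$ are additive under $\circledast$, so that
$C_{g\circledast\Phi}=C_gC_\Phi$. Moreover,
\begin{equation}\label{bimod}
g\,\kappa_g(bP)=b\,g\,\kappa_g(P),\qquad g\,\kappa_g(Pa)=g\,\kappa_g(P)\,a\,.
\end{equation}
It follows that \eqref{actQ} is an action of $G$, and that
\begin{equation}\label{equiv}
(g\circledast\Phi)_*=g\cdot\Phi_*\,.
\end{equation}
Each of the algebras $R=\h,\QSym,\cZ$ is thus a graded comodule algebra over
the Hopf algebra $\cA$, with a coaction $\Delta:R\to\cA\otimes R$. By
\eqref{equiv}, both $\zs$ and $\zeta_*$ are morphisms of comodules. If $g$ now
denotes the generic point of $G$, with coefficients in $\cA$, then
\begin{equation}\label{coact}
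\Delta W_I=\sum_J\gamma_{IJ}\otimes W_J,\qquad
\Delta M_I=\sum_J\gamma^*_{IJ}\otimes M_J,
\end{equation}
where
\begin{equation}
\gamma_{IJ}=\<W_I\,|\,g\,\kappa_g(W_J)\>,\qquad
\gamma^*_{IJ}=\<W_I\,|\,C_g\,g\,\kappa_g(W_J)\>.
\end{equation}
The first formula is Goncharov's coaction. Let $\varepsilon:R\to\cA$ be
$\Delta$ followed by the augmentation of $R$, and let $F_d\cA=\varepsilon(F_d\h)$.

\begin{proposition}\label{prop:coact}
{\rm(a)} For $L\in\cL$, both $\varepsilon(W_L)$ and $\varepsilon(M_L)$ are equal
to the class of $\zeta(L)$.

{\rm(b)} If $I$ is convergent, then $\gamma_{IJ}=\gamma^*_{IJ}$, and this
coefficient is zero unless $J$ is convergent.

{\rm(c)} For $R=\h$, $\QSym$ or $\cA$, we have
$\Delta F_dR\subset\sum_iF_i\cA\otimes F_{d-i}R$.
\end{proposition}

\begin{proof}
The factor $C_g$ does not affect words beginning with $a$, nor the word $b$.
This gives the first assertion of (b) and, on taking $J$ empty, also (a). If
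$W_J$ begins with $b$, so do all the words of $g\kappa_g(W_J)$, by
\eqref{bimod}. This completes (b).

Consider the series in which the coefficient of every word with $i$ letters $b$
belongs to $F_i\cA$. They form a ring. This ring contains $g$, because the
shuffle algebra $\QQ\<a,b\>$ is $\h[a]$, homogeneously in $b$, and $\<a|g\>=0$.
It therefore contains $g^{-1}$. It also contains $C_g$, since
$\<W_n|g\>\in F_1\cA$. Hence $\gamma_{IJ}$ and $\gamma^*_{IJ}$ belong to
$F_{\ell(I)-\ell(J)}\cA$. This proves (c) for $\h$ and $\QSym$, and the case of
$\cA$ follows by applying $\varepsilon$.
\end{proof}

\subsection{Basic sets}

Let us call a subset $\cB$ of $\cL$ \emph{basic} if the classes of the
$\zeta(B)$, $B\in\cB$, are free polynomial generators of $\cA$. By
Theorem~\ref{thm:known}(a) and a comparison of dimensions, $\cZ$ is then the
polynomial algebra on $\zeta(2)$ and the $\zeta(B)$. We say that $\cB$ is
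\emph{adapted} if moreover, for all $d$, the monomials in the $\zeta(B)$ of total
length at most $d$ span $F_d\cA$.

In the motivic case, Brown's theorem \cite{Br} shows that the elements of $\cL$
other than $(2)$ with all parts in $\{2,3\}$ form a basic set,
\begin{equation}\label{hoffman}
\cB_H=\{3,\ 32,\ 322,\ 332,\ 3222,\ \ldots\}.
\end{equation}

\begin{proposition}\label{prop:adapted}
Adapted basic sets exist, in the formal and in the motivic case.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:coact}(c), $\operatorname{gr}^F\!\cA$ is a commutative
Hopf algebra, connected and graded by the degree. By Leray's theorem \cite{MM},
it is a polynomial algebra. It is generated by the classes of the $\zeta(L)$ in
$\operatorname{gr}^F_{\ell(L)}\cA$, for $L\in\cL$. Choose $\cB$ so that the
corresponding classes form a basis of the space of indecomposables. They are
then free generators, and their monomials of total length $d$ form a basis of
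$\operatorname{gr}^F_d\cA$.
\end{proof}

\section{Construction of the basis}

\subsection{A splitting lemma}

\begin{lemma}\label{lem:split}
Let $R$ be a graded comodule algebra over $\cA$. Assume that $R$ is a polynomial
algebra on homogeneous elements $x_i$ of positive degrees, finitely many in each
degree, and that $\varepsilon$ sends a subfamily $(x_B)_{B\in\cB}$ to free
generators of $\cA$. Let $q:R\to\bar R$ be the quotient by the ideal generated
by the $x_B$. Then
\begin{equation}
\delta=(\id\otimes q)\circ\Delta:\ R\longrightarrow\cA\otimes\bar R
\end{equation}
is an isomorphism of graded comodule algebras, where $\cA$ coacts on the first
factor. A morphism of comodules $f:V\to R$ is determined by $q\circ f$.
\end{lemma}

\begin{proof}
The map $\delta$ is a morphism of algebras, and of comodules by
coassociativity. For $x$ homogeneous of positive degree,
\begin{equation}
\delta(x)\equiv\varepsilon(x)\otimes1+1\otimes q(x)
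\end{equation}
modulo products of two elements of positive degree. Modulo such products, the
image of $\delta$ thus contains the $\varepsilon(x_B)\otimes1$, hence
$\cA\otimes1$, hence all the $1\otimes q(x_i)$. So $\delta$ is onto. Its source and
target are polynomial algebras with the same number of generators in each
degree, so that it is bijective. Finally,
$\delta\circ f=(\id\otimes(q\circ f))\circ\Delta$.
\end{proof}

By Proposition~\ref{prop:coact}, a basic set allows us to apply the lemma to
$\h$, $\QSym$, $\h^0$, $\QSym^0$ and $\cZ$.

\subsection{The main result}

\begin{theorem}\label{thm:main}
Let $\cB$ be a basic set. There is a unique family $(Z_I)$ in $\QSym$, with
$Z_\emptyset=1$, such that
\begin{itemize}
\item[(i)] the $Z_I$ satisfy the binary shuffle rule \eqref{shufZ};
\item[(ii)] $\Delta Z_I=\sum_J\gamma_{IJ}\otimes Z_J$;
\item[(iii)] for $L\in\cL$, $Z_L-M_L$ is in the ideal generated by the $M_B$,
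$B\in\cB$.
\end{itemize}
This family is a homogeneous basis of $\QSym$. Moreover,
\begin{itemize}
\item[(iv)] $\zeta_*(Z_I)=\zs(W_I)$ for all $I$;
\item[(v)] the $Z_I$ with $I$ convergent form a basis of $\QSym^0$;
\item[(vi)] if $\cB$ is adapted, the $Z_I$ with $\ell(I)\le d$ form a basis of
$F_d\QSym$.
\end{itemize}
In particular, for $I$ convergent, $Z_I$ evaluated on
$\{\cdots<\frac13<\frac12<1\}$ is a convergent series whose sum is the real
number $\zeta(I)$.
\end{theorem}

\begin{proof}
Conditions (i) and (ii) say that $\theta:W_I\mapsto Z_I$ is a morphism of
comodule algebras. Condition (iii) prescribes $q\circ\theta$ on the generators
of $\h$. Uniqueness follows from Lemma~\ref{lem:split}.

By \eqref{gens}, the quotients $\bar\h$ and $\overline{\QSym}$ are polynomial
algebras on generators indexed by $\cL\setminus\cB$. Let $\bar\theta$ be the
isomorphism between them which sends $q(W_L)$ to $q(M_L)$, and define
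\begin{equation}\label{theta}
\theta:\ \h\xrightarrow{\ \delta\ }\cA\otimes\bar\h
\xrightarrow{\ \id\otimes\bar\theta\ }\cA\otimes\overline{\QSym}
\xrightarrow{\ \delta^{-1}\ }\QSym .
\end{equation}
This is an isomorphism of graded comodule algebras. Applying the counit of
$\cA$ to the equality $\delta\circ\theta=(\id\otimes\bar\theta)\circ\delta$, we get
$q\circ\theta=\bar\theta\circ q$, which is (iii).

For (iv), consider the two morphisms of comodule algebras $\zeta_*\circ\theta$
and $\zs$ from $\h$ to $\cZ$. By (iii), they agree on each $W_L$ modulo the ideal
generated by the $\zeta(B)$. Their compositions with $\cZ\to\bar\cZ$ are therefore
equal. By Lemma~\ref{lem:split} applied to $\cZ$, the two morphisms are equal.

For (v), the lemma applied to $\h^0$ and $\QSym^0$ shows that $\delta$ maps them
onto $\cA\otimes q(\h^0)$ and $\cA\otimes q(\QSym^0)$. These two spaces correspond
under $\id\otimes\bar\theta$.

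For (vi), let $R$ be $\h$ or $\QSym$. By Proposition~\ref{prop:coact}(c),
\begin{equation}\label{filt}
\delta(F_dR)\subset\sum_iF_i\cA\otimes q(F_{d-i}R).
\end{equation}
Since $\cB$ is adapted, the right-hand side has a basis consisting of the
monomials of total length at most $d$ in generators indexed by $\cB$ for the
first factor, and by $\cL\setminus\cB$ for the second one. In each degree, it
has thus the same dimension as $F_dR$. As $\delta$ is injective, \eqref{filt} is
an equality. The right-hand sides for $\h$ and $\QSym$ correspond under
$\id\otimes\bar\theta$, so that $\theta(F_d\h)=F_d\QSym$.
\end{proof}

Taking for $\cZ$ the formal MZVs and for $\cB$ an adapted set, we obtain a basis
with all the properties announced in the introduction, since (ii) and (iv) pass
to the motivic quotient. Taking the motivic MZVs and the set \eqref{hoffman}, we
obtain a basis which depends on no further choice.

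The structures of $\h$ which come from the integrals can now be carried over to
$\QSym$, without changing the values.

\begin{corollary}
There is a coproduct on $\QSym$, compatible with its usual product, for which
the map $\QSym\to\cA$ induced by $\zeta_*$ is a morphism of Hopf algebras. The
duality of real MZVs lifts to an involutive automorphism of the algebra
$\QSym^0$.
\end{corollary}

\begin{proof}
Transport by $\theta$ the coproduct of $\h$ dual to \eqref{ihara}, and the
automorphism of $\h^0$ which reverses words and exchanges $a$ and $b$. Then
apply (iv) and (v).
\end{proof}

\subsection{Invariants}

An element $f$ of a comodule is invariant if $\Delta f=1\otimes f$.

\begin{corollary}
For each $L\in\cL\setminus\cB$, there is a unique invariant $N_L\in\QSym$
congruent to $M_L$ modulo the ideal generated by the $M_B$. The $N_L$ freely
generate the algebra of invariants, and
\begin{equation}\label{tensor}
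\QSym=\QQ[M_B:B\in\cB]\otimes\QQ[N_L:L\in\cL\setminus\cB].
\end{equation}
There are rational numbers $c_L$, with $c_L=0$ for $|L|$ odd, such that the ideal
$\ker\zeta_*$ is generated by the invariants
\begin{equation}\label{rels}
N_L-c_LM_2^{|L|/2}\qquad(L\in\cL\setminus\cB,\ L\ne(2)).
\end{equation}
\end{corollary}

\begin{proof}
The invariants of $\cA\otimes\bar R$ are $1\otimes\bar R$. Hence $q$ maps the
invariants of $R$ isomorphically onto $\bar R$, which gives the assertions on
the $N_L$. Since $N_L-M_L$ is a linear combination of the $M_B$ and of products,
\eqref{tensor} follows from \eqref{gens}.

As $\cA$ vanishes in degrees $1$ and $2$, the elements $M_2$ and $\zeta(2)$ are
invariant. Thus $N_2=M_2$, and the invariants of $\cZ$ are the polynomials in
$\zeta(2)$. We can therefore write $\zeta_*(N_L)=c_L\zeta(2)^{|L|/2}$. The quotient
of $\QSym$ by the elements \eqref{rels} is the polynomial algebra on $M_2$ and
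the $M_B$, which $\zeta_*$ maps isomorphically onto $\cZ$.
\end{proof}

In the motivic case, $\cA$ has Hilbert series $(1-t^2)/(1-t^2-t^3)$ \cite{Br},
so that the Hilbert series of the invariants is
\begin{equation}
\frac{1-t^2-t^3}{(1+t)(1-2t)}=1+t+2t^2+3t^3+7t^4+13t^5+27t^6+\cdots
\end{equation}

\section{Examples}

\subsection{A recursion}

We have $Z_1=M_1$. For the other $L\in\cL$, conditions (ii) and (iii) and
Proposition~\ref{prop:coact}(b) give
\begin{equation}\label{rec}
\delta(Z_L-M_L)=\sum_J\gamma_{LJ}\otimes q(Z_J-M_J),
\end{equation}
where $J$ runs over the convergent compositions with $|J|\le|L|-3$. This
determines $Z_L$ from the lower degrees. The remaining $Z_I$ are then obtained
from \eqref{shufZ}.

Let us take the motivic case and $\cB=\cB_H$. The nonempty convergent
compositions of degree at most $3$ all belong to $\cL$. Hence $Z_L=M_L$ for
$|L|\le6$. In degree $4$, the only convergent composition outside $\cL$ is
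$(2,2)$, and $ab\sh ab=2abab+4aabb$ yields
\begin{equation}
Z_{22}=M_{22}+E,\qquad E=\tfrac12M_4-2M_{31}.
\end{equation}
The element $E$ is invariant, since $\cA$ also vanishes in degree $4$, and
$\zeta_*(E)=0$ is Euler's relation $\zeta(4)=4\zeta(3,1)$.

In degree $7$, write $\gamma_{L,22}=\lambda_L\zeta(3)$. Since
$\delta(M_3E)=\zeta(3)\otimes q(E)$, Equation \eqref{rec} gives
$Z_L=M_L+\lambda_LM_3E$. The component of degree $3$ of $g$ is $\zeta(3)\psi$, with
\begin{equation}
\psi=aab-2aba+baa+abb-2bab+bba,
\end{equation}
so that $\lambda_L$ is the coefficient of $W_L$ in
$\psi\,abab+a[b,\psi]ab+aba[b,\psi]$. For $W_{322}=aababab$, we find
$\lambda_{322}=1+2=3$, and
\begin{equation}
Z_{322}=M_{322}+3M_3\bigl(\tfrac12M_4-2M_{31}\bigr).
\end{equation}
By the uniqueness in Theorem~\ref{thm:main}, the isomorphism $W_L\mapsto M_L$ is
therefore not equivariant.

\subsection{Comparison with the bases of Novelli and Thibon}

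Let $(P_n)$ be a sequence of homogeneous primitive generators of the algebra
$\Sym$ of noncommutative symmetric functions, and let $(U_I)$ be the basis of
$\QSym$ dual to the products $P_{i_1}\cdots P_{i_r}$. It is shown in \cite{NT} that
\begin{equation}\label{swap}
\sum_{\ell(J)=r}Z'_J\prod_{s=1}^r(x_s+\cdots+x_r)^{j_s-1}
=\sum_{\ell(I)=r}U_I\prod_{s=1}^rx_s^{i_s-1}
\end{equation}
defines a basis $(Z'_J)$ satisfying \eqref{shufZ}.

\begin{proposition}
No basis of the form \eqref{swap} satisfies {\rm(iv)}.
\end{proposition}

\begin{proof}
Assume that (iv) holds. The usual coproduct of $\QSym$ is the deconcatenation,
both on the $U_I$ and on the $M_I$, and its primitive elements of degree $n$ are
the multiples of $M_n$. Since $U_n=Z'_n$, we must have $U_2=M_2$ and $U_3=M_3$.
Then $U_{32}-M_{32}$ is primitive, say equal to $cM_5$. On the other hand,
$U_{32}=3Z'_{41}+Z'_{32}$ by \eqref{swap}. Hence $3\zeta(4,1)=c\,\zeta(5)$. This is
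impossible, since $\zeta(4,1)=2\zeta(5)-\zeta(2)\zeta(3)$, and $\zeta(5)$ and
$\zeta(2)\zeta(3)$ are linearly independent in $\cZ$.
\end{proof}

Let us also record a correction concerning the recursive construction of
\cite{NT}. It uses the basis $(Y_I)$ of $\h$ which multiplies by the shuffle of
compositions and satisfies $Y_L=W_L$ for $L\in\cL$. Its coefficients on words are
said there to be nonnegative. This fails in high degree. Indeed,
\begin{equation}
Y_{4335}=W_{433}\sh W_5-W_{43}\sh W_{53}+W_4\sh W_{533}-W_{5334},
\end{equation}
and the sum of its coefficients is
$\binom{15}5-\binom{15}7+\binom{15}4-1=-2068$.

\section{The operad of MZV fractions}

For a permutation $\sigma$ of $n$ and a composition $s$ of length $n$, Guo and
Xie \cite{GX} consider the fraction
\begin{equation}
z_{\sigma,s}=\prod_{j=1}^n(u_{\sigma(1)}+\cdots+u_{\sigma(j)})^{-s_j}.
\end{equation}
It is stated in \cite{NT} that these fractions span a suboperad of the operad of
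moulds of \cite{CHNT}. After multiplying each mould of arity $n$ by
$u_1+\cdots+u_n$, the composition of this operad reads
\begin{equation}
f\circ_ih=f(u_1,\ldots,u_{i-1},\,u_i+\cdots+u_{i+m-1},\,u_{i+m},\ldots)\,
h(u_i,\ldots,u_{i+m-1}),
\end{equation}
for $h$ of arity $m$. We use this normalization.

\begin{theorem}
The operad spanned by the $z_{\sigma,s}$ is generated by a unary operation $P$ and
a binary operation $\succ$, with the defining relations
\begin{equation}\label{oprel}
x\succ(y\succ z)=(x\succ y+y\succ x)\succ z,\qquad
x\succ P(y)=P(x\succ y+y\succ x).
\end{equation}
\end{theorem}

\begin{proof}
Send $P(x_1)$ and $x_1\succ x_2$ to the normalized moulds $1/u_1$ of arities $1$
and $2$. Both relations then reduce to
\begin{equation}
\frac1{u_1u_2}=\Bigl(\frac1{u_1}+\frac1{u_2}\Bigr)\frac1{u_1+u_2}\,.
\end{equation}
Call normal the monomials $T_n$ defined by
\begin{equation}
T_1=P^{s_1-1}(x_{\sigma(1)}),\qquad T_j=P^{s_j-1}(T_{j-1}\succ x_{\sigma(j)}).
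\end{equation}
The image of $T_n$ is $(u_1+\cdots+u_n)z_{\sigma,s}$.

Normal monomials span the operad presented by \eqref{oprel}. To see this, it is
enough to reduce $T\succ T'$ for $T,T'$ normal, which we do by induction on the
number of operation symbols. If $T'$ is a variable, $T\succ T'$ is normal.
Otherwise, $T'$ is $P(T'')$ or $T''\succ x$, with $T''$ normal and $x$ a variable.
Then $T\succ T'$ is $P(S)$ or $S\succ x$, where $S=T\succ T''+T''\succ T$, and the
induction hypothesis applies to $S$.

It remains to check that the $z_{\sigma,s}$ are linearly independent. Now,
$z_{\sigma,s}$ is the Laplace transform of the function equal to
\begin{equation}
\prod_{j=1}^n\frac{(t_{\sigma(j)}-t_{\sigma(j+1)})^{s_j-1}}{(s_j-1)!}
\qquad(t_{\sigma(n+1)}:=0)
\end{equation}
on the cone $t_{\sigma(1)}>\cdots>t_{\sigma(n)}>0$, and to zero elsewhere. These
cones are disjoint, and on each of them these polynomials are independent.
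\end{proof}

\end{document}
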